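\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{known}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bC}{\mathbf C}
\newcommand{\tC}{\widetilde{\mathbf C}}
\newcommand{\HFl}{HF^{\mathrm{loc}}}
\newcommand{\btot}{\beta_{\mathrm{tot}}}
\newcommand{\Tate}{\operatorname{Tate}}

\begin{document}
\title{Non-contractible Hamiltonian orbits of every large prime period}
\author{Claude}
\date{Autonomous unpublished manuscript}

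\begin{abstract}
Suppose a Hamiltonian on a closed symplectic manifold has a one-periodic orbit with non-zero local Floer homology in a free homotopy class $\gamma\neq1$. If $\gamma$ has infinite order in $H_1$, it is known that for each large prime $p$ there is a simple orbit whose period is $p$ or the next prime. Under the usual finiteness hypothesis we prove that the period $p$ itself always occurs, in the class $\gamma^p$, with at least $cp$ geometrically distinct orbits counted with multiplicity. It suffices that $\gamma$ survive in a finite quotient of $\pi_1$. We also obtain infinitely many non-contractible orbits for every class $\gamma\neq 1$ outside a narrow family of distorted classes. No monotonicity is assumed.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold and let $H\in C^\infty(\R/\Z\times M)$. A $k$-periodic orbit is a solution $z:\R/k\Z\to M$ of Hamilton's equation. It is \emph{simple} if it is not an iterate. Two orbits are \emph{geometrically distinct} if they do not differ by an integer time shift. We write $[z]$ for the free homotopy class of $z$, viewed as a conjugacy class in $\pi_1(M)$. An isolated orbit has local Floer homology, and we put
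\[
m_p(z)=\dim \HFl(z;\F_p).
\]
For a non-degenerate orbit $m_p(z)=1$.

The Hofer--Zehnder conjecture for non-contractible orbits predicts that one non-contractible orbit with non-zero local Floer homology forces infinitely many simple non-contractible orbits.

\subsection*{Previous results}
Cases of the conjecture were proved by G\"urel \cite{Gu}, Ginzburg--G\"urel \cite{GG2} and Orita \cite{O1,O2}, under atoroidality, asphericity or monotonicity hypotheses. The best general result is the following. It is due to Sugimoto \cite{Su} for weakly monotone manifolds, and to Bai--Shelukhin--Wilkins--Xu \cite{BSWX} for all closed symplectic manifolds.

\begin{known}[\cite{Su,BSWX}]
Let $x$ be a one-periodic orbit with non-zero local Floer homology whose class $h\in H_1(M;\Z)/\mathrm{Tor}$ is non-zero. Suppose that $h$ contains finitely many one-periodic orbits. Then for every large prime $p$ there is a simple orbit in the class $ph$ whose period is either $p$ or the next prime $p'$.
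\end{known}

(The finiteness hypothesis is explicit in \cite{Su}. It is not displayed in the statement in \cite{BSWX}.) The theorem gives on the order of $k/\log k$ orbits of period at most $k$. It says nothing about classes that vanish in $H_1(M;\Q)$. Such classes are treated in \cite{GG2} on atoroidal and toroidally (negative) monotone manifolds, under further hypotheses such as a torsion-free hyperbolic fundamental group or a hyperbolic orbit. That paper also has a $C^\infty$-generic result for classes of infinite order.

\subsection*{New results}

\begin{mainthm}\label{A}
Let $(M,\omega)$ be any closed connected symplectic manifold. Let $x$ be a one-periodic orbit of $H$ and put $\gamma=[x]$. Assume:
\begin{enumerate}
\item[(i)] $\gamma$ has non-trivial image in some finite quotient of $\pi_1(M)$;
\item[(ii)] only finitely many non-contractible one-periodic orbits are rationally homologous to $x$;
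\item[(iii)] $\HFl(x;\Q)\ne0$.
\end{enumerate}
Then for every sufficiently large prime $p$ there is a simple $p$-periodic orbit in the class $\gamma^p$. Moreover, there is $c>0$, independent of $p$, such that either there are infinitely many such orbits or
\[
\sum_z m_p(z)\ \ge\ cp ,
\]
where $z$ runs over the geometrically distinct simple $p$-periodic orbits in the class $\gamma^p$.
\end{mainthm}

Condition (iii) is equivalent to $m_p(x)\neq0$ for all large $p$. Condition (i) holds whenever $x$ is non-zero in $H_1(M;\Z)$. So Sugimoto's hypotheses imply (i)--(iii). Theorem~\ref{A} improves the known theorem in three ways.
\begin{itemize}
\item The alternative ``$p$ or $p'$'' disappears, and the free homotopy class is prescribed.
\item One orbit becomes $cp$ orbits, that is, $cp^2$ periodic points, counted with multiplicity. If these orbits are non-degenerate, the prime number theorem gives at least $c'k^2/\log k$ geometrically distinct simple non-contractible orbits of period at most $k$, for large $k$.
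\item Torsion classes and null-homologous classes are allowed. If $\pi_1(M)$ is residually finite, for instance finite or linear, then (i) holds for every $\gamma\ne1$.
\end{itemize}

For the conjecture itself, (ii) is unnecessary and (i) can almost be removed. Call a conjugacy class $\gamma$ \emph{exotic} if it has all three of the following properties:
\begin{enumerate}
\item[(a)] it has infinite order;
\item[(b)] it is trivial in every finite quotient;
\item[(c)] the classes $\gamma^p$, for $p$ prime, form a finite set.
\end{enumerate}

\begin{mainthm}\label{B}
Let $(M,\omega)$ be any closed connected symplectic manifold. Let $x$ be an isolated non-contractible one-periodic orbit of $H$ with $\HFl(x;\Q)\neq0$. If $[x]$ is not exotic, then $H$ has infinitely many simple non-contractible periodic orbits.
\end{mainthm}

An exotic class satisfies $\gamma^p=\gamma^q$ for two different primes. Hence its stable word length is zero, that is, its elements are distorted.

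\begin{maincor}
The conclusion of Theorem~\ref{B} holds for every non-trivial class of finite order. It holds for every non-trivial class if $\pi_1(M)$ is residually finite or has no distorted element of infinite order. The latter case includes all word-hyperbolic groups and all $\mathrm{CAT}(0)$ groups.
\end{maincor}

Exotic classes do occur in finitely presented groups, for example in any such group containing $\Q\rtimes\Q^\times$. We do not settle the conjecture for them.

\subsection*{Method}
There are two new ingredients.

The first is an upper bound on bar lengths that is uniform in $p$. The time shift of $p$-periodic orbits is the monodromy of a loop of Hamiltonians along which all actions are constant. The obvious such loop has Hofer diameter of order $p$. We construct one of \emph{bounded} diameter, by inserting one idle time slot and moving it around the circle. On a suitable cyclic cover, a deck transformation is therefore homotopic to the identity, to leading order, at a cost in action independent of $p$. So the part of the Floer complex on which the deck group has no invariants has uniformly bounded bars (Proposition~\ref{depth}).

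The second is a form of Shelukhin's Smith-type inequality \cite{Sh} that counts orbits rather than points (Lemma~\ref{count}). It compares this bound with an equivariant bar whose length is of order $p$.

The equivariant pants product is due to Seidel \cite{Se} and Shelukhin--Zhao \cite{SZ}. On general manifolds we quote it, with the rest of Floer theory, from Bai--Xu \cite{BX}. Playing Smith theory against a bound on bar lengths, through the cone of the rotation operator, is the strategy of \cite{Sh}. The rotation operator appears in \cite{PS}, and the shortest bar is used in \cite{CGG,Su}. Our treatment of degenerate orbits follows \cite{Sh,Su}. Theorem~\ref{B} also uses G\"urel's idea \cite{Gu} of comparing nearby periods.

\section{Bars}

For a field $\Bbbk$, let $\Lambda=\Lambda^\Bbbk$ be the Novikov field of series $\sum a_iT^{\lambda_i}$ with $a_i\in\Bbbk$ and $\lambda_i\to+\infty$. Let $\Lambda_0$ be its valuation ring and $\fm$ the maximal ideal. An overline denotes reduction modulo $\fm$.

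By a \emph{complex} we mean a finitely generated free $\Lambda_0$-module $C$ with a differential $\partial$ such that $C\otimes\Lambda$ is acyclic. If $C$ has rank $2n$, then $\partial$ has rank $n$. Its Smith normal form has non-zero entries $T^{\beta_1},\dots,T^{\beta_n}$ with $0\le\beta_1\le\dots\le\beta_n$, and
\[
H(C)\cong\bigoplus_i\Lambda_0/T^{\beta_i}\Lambda_0 .
\]
We call the $\beta_i$ the \emph{bars} of $C$, as in \cite{UZ}, and put $\btot(C)=\sum\beta_i$. The bars of a direct sum are the bars of the summands.

\begin{lemma}\label{bars}
\begin{enumerate}
\item[(a)] The number of positive bars is $\frac12\dim H(\overline C)$.
\item[(b)] If two complexes $C,C'$ are lattices in the same differential $\Lambda$-vector space and $T^\eta C\subset C'\subset T^{-\eta}C$, then $|\beta_i(C)-\beta_i(C')|\le2\eta$.
\item[(c)] If every exponent in a matrix of $\partial$ is $0$ or at least $\hbar$, then every bar is $0$ or at least $\hbar$.
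\end{enumerate}
\end{lemma}

\begin{proof}
(a) The rank of $\overline\partial$ is the number of zero bars.

(b) Let $S$ be the change of basis. Both $T^\eta S$ and $T^\eta S^{-1}$ have entries in $\Lambda_0$. Multiplication by a matrix over $\Lambda_0$ cannot decrease the valuation of an invariant factor. Hence $\beta_i(C')+2\eta\ge\beta_i(C)$, and symmetrically.

(c) Constant row and column operations bring the matrix to the form $\operatorname{diag}(I,0)+T^\hbar S$ with $S$ over $\Lambda_0$. The upper left block is invertible, and its Schur complement is divisible by $T^\hbar$.
\end{proof}

Put $K=\F_p((u))$. Let $\Gamma\subset\R_{\ge0}$ be a submonoid with finitely many elements below any bound, and put
\[
\cR=\Big\{\sum_{\lambda\in\Gamma,\ i\ge0}a_{\lambda,i}T^\lambda u^i:\ a_{\lambda,i}\in\F_p\Big\}\subset\Lambda_0^K .
\]
We always take $\Gamma$ large enough to contain the exponents of the finitely many matrices under discussion. The ring $\cR$ is local, so direct summands of finitely generated free modules are free. It is also an inverse limit of finite rings. Therefore, for every square matrix $S$ over $\cR$, the sequence $S^{n!}$ converges coefficientwise to an idempotent.

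Let $\bC$ be a finitely generated free $\cR$-module with a differential. Write $\bC^K=\bC\otimes\Lambda_0^K$. Write $\bC^0$ for the module over $\Lambda_0^{\F_p}$ obtained by setting $u=0$.

\begin{lemma}[cf.\ \cite{Sh}]\label{semi}
If $\bC^0$ is a complex, then so is $\bC^K$, and $\btot(\bC^K)\le\btot(\bC^0)$.
\end{lemma}

\begin{proof}
Let $\bC$ have rank $2n$. Acyclicity over the Novikov field means that some $n\times n$ minor of $\partial$ is non-zero. In that case $\btot$ is the least $T$-adic valuation of such a minor. Setting $u=0$ cannot decrease a valuation.
\end{proof}

\section{Floer-theoretic input}

Let $(X,\Omega)$ be a closed symplectic manifold with a fixed compatible almost complex structure $J$. We use the convention $\Omega(X_F,\cdot)=-dF$. For a $k$-periodic Hamiltonian put $\|F\|=\int_0^k\max_X|F_t|\,dt$. A cylinder $\sigma$ from an orbit $w$ of $F$ to an orbit $w'$ of $F'$ has topological energy
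\[
\cE(\sigma)=\int\sigma^*\Omega+\int_0^k\big(F_t(w(t))-F'_t(w'(t))\big)\,dt .
\]
If $\sigma$ solves Floer's equation for a homotopy $F_s$, then
\begin{equation}\label{energy}
\Big|\cE(\sigma)-\iint|\partial_s\sigma|^2\Big|\le\int\|\partial_sF_s\|\,ds .
\end{equation}
A \emph{trajectory} is a solution for the constant homotopy. It may be stationary, broken, or have sphere bubbles.

Let $\fc$ be a set of free homotopy classes that are non-zero in $H_1(X;\Q)$. We call $F$ \emph{non-degenerate} if all its orbits rationally homologous to a loop in $\fc$ are non-degenerate. No other orbits enter the constructions. Coefficients are in $\F_p$ with $p$ an odd prime, and signs are governed by the usual orientation lines of orbits \cite{FH}.

\subsection{Quoted results}
Items (F1)--(F4) are the standard package of \cite{Se,SZ,Sh}. They are constructed on all closed symplectic manifolds in \cite{BX}; see Theorems A, B, I, J, K there, and Section 28 for non-contractible orbits. We express the action filtration by giving each solution the weight $T^{\cE}$. The maps are defined by virtual counts, and the equations themselves are not perturbed. A count is zero if its compactified moduli space is empty. It is the classical count if that space consists of regular, unbroken solutions without bubbles.

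\medskip\noindent\textbf{(F1) Floer complex.}
For non-degenerate $F$ and a choice of auxiliary data there is a complex $CF(F,\fc)$ over $\Lambda_0^{\F_p}$. Its \emph{standard basis} consists of the orbits in $\fc$, and its differential counts non-stationary trajectories. It is the direct sum of the complexes of the individual classes. It is acyclic over $\Lambda$ because the classes are non-trivial.

\medskip\noindent\textbf{(F2) Continuation.}
Linear homotopies define chain maps $f_{ji}:CF(F_i,\fc)\otimes\Lambda\to CF(F_j,\fc)\otimes\Lambda$, and
\[
f_{21}f_{10}-f_{20}=\partial h+h\partial .
\]
By \eqref{energy}, the maps $T^{\|F_i-F_j\|}f_{ji}$ and $T^{\|F_0-F_1\|+\|F_1-F_2\|}h$ are defined over $\Lambda_0$. When $F_i=F_j$, with possibly different auxiliary data, we call $f_{ji}$ a \emph{comparison map}. It counts trajectories and is the identity modulo $\fm$. In particular it is an isomorphism over $\Lambda_0$.

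\medskip\noindent\textbf{(F3) Equivariant complex.}
Let $F$ be one-periodic. Write $F^{(p)}$ for $F$ regarded as $p$-periodic, and suppose it is non-degenerate. The Borel equivariant complex $\bC=CF_{\Z/p}(F^{(p)},\fc)$ is a free $\cR$-module with basis $w,\theta w$, where $w$ runs over the $p$-periodic orbits in $\fc$. Its Tate version is $\bC^K$.
\begin{itemize}
\item A term $T^\lambda u^i\theta^jw'$ occurs in the differential of $w$ or $\theta w$ only if there is a trajectory of energy $\lambda$ from $w$ to an integer time shift of $w'$.
\item In $\bC^0$ the elements $\theta w$ span a subcomplex $C'$. Up to sign, $C'$ and $C''=\bC^0/C'$ are Floer complexes $CF(F^{(p)},\fc)$. The remaining component of the differential is $\xi_0-R\xi_1$. Here $R$ is the time shift by one unit, and $\xi_0,\xi_1$ are comparison maps up to sign.
\item Two choices of auxiliary data are related by an $\cR$-linear chain map, the equivariant continuation map of the constant homotopy. Its terms obey the restriction in the first item. At $u=0$ it preserves $C'$ and induces comparison maps on $C'$ and $C''$.
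\end{itemize}

\medskip\noindent\textbf{(F4) Pants product.}
Suppose that $H_1(X;\Z)$ has no $p$-torsion, and let $\mathfrak h$ be a non-torsion homology class. Write $\Tate(C^{\otimes p})$ for the Tate complex, over $\Lambda_0^K$, of the cyclic permutation action on $C^{\otimes p}$. The equivariant pants product
\[
P:\Tate\big(CF(F,\mathfrak h)^{\otimes p}\big)\longrightarrow CF_{\Z/p}(F^{(p)},p\mathfrak h)^K
\]
counts solutions of Floer's equation for $F$, pulled back to a $p$-fold branched cover of the cylinder. It is a homotopy equivalence over $\Lambda_0^K$ \cite[Proposition 28.3]{BX}. The positive bars of $\Tate(C^{\otimes p})$ are $p$ times the positive bars of $C$, each taken twice (\cite{Sh}; see also \cite[Lemma 15]{Su}).

\medskip\noindent\textbf{(F5) Local Floer homology} (\cite{GG1}, \cite[\S2.3]{Su}, \cite{BSWX}).
Suppose that a possibly degenerate Hamiltonian $F^\circ$ has finitely many orbits in some set of free homotopy classes. Here the classes are arbitrary. Fix small disjoint tubular neighbourhoods $U_w$ of the graphs of these orbits. By Gromov compactness there is an \emph{energy gap} $\hbar>0$ with the following two properties. Non-constant $J$-spheres have area at least $\hbar$. For all $F$ sufficiently $C^\infty$-close to $F^\circ$, every trajectory of $F$ in these classes with energy less than $\hbar$ stays in a single $U_w$.

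Call these low-energy trajectories \emph{local}. For non-degenerate $F$, the local trajectories in $U_w$ define a differential whose homology is $\HFl(w)$.

Local Floer homology satisfies the K\"unneth formula and is unchanged by time reparametrization. It is finitely generated over $\Z$. By the persistence theorem of \cite{GG1}, an isolated one-periodic orbit $y$ therefore satisfies
\begin{equation}\label{persist}
m_p(y^q)=m_p(y)=\dim \HFl(y;\Q)\qquad\text{for all sufficiently large primes }p,q .
\end{equation}

\subsection{Restriction to a homotopy class}

\begin{lemma}\label{smith}
In the situation of \textup{(F4)}, let $\fc$ be a free homotopy class with homology class $p\mathfrak h$. Let $\fc_1$ be the set of classes $\nu$ with $\nu^p=\fc$. Then the positive bars of $CF_{\Z/p}(F^{(p)},\fc)^K$ are $p$ times those of $CF(F,\fc_1)$, each taken twice.
\end{lemma}

\begin{proof}
Modulo $\fm$, free $\Z/p$-orbits of generators span acyclic summands of the source and target of $P$. So the two reduced homologies are direct sums over the one-periodic orbits $y$ in $\mathfrak h$, with summands carried by $y^{\otimes p}$ and $y^p$ respectively. A zero-energy solution on the branched cover is the pull-back of a single orbit. Hence the isomorphism induced by $\overline P$ respects these direct sums.

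Restrict $P$ to the subcomplex $\bigoplus_{\nu\in\fc_1}\Tate(CF(F,\nu)^{\otimes p})$, and project to the summand of class $\fc$. The result is a chain map that is a quasi-isomorphism modulo $\fm$. By Lemma~\ref{bars}(a) its cone has no positive bars, so it is a quasi-isomorphism over $\Lambda_0^K$. Now apply the last sentence of (F4).
\end{proof}

\subsection{Adapted bases}\label{adapted}
Suppose that $F^\circ$ has finitely many orbits in $\fc$, and let non-degenerate Hamiltonians $F$ tend to $F^\circ$. Each orbit $w'$ of $F$ in $\fc$ is close to a unique orbit $w$ of $F^\circ$. Let $\kappa(w')$ be the topological energy of a short cylinder from $w$ to $w'$. Then $\max|\kappa|=o(1)$. We call the elements $T^{\kappa(w')}w'$ the \emph{adapted basis}.

In this basis a trajectory of energy $\lambda$ from $w'$ to $w''$ has exponent $\kappa(w')+\lambda-\kappa(w'')$. For a local trajectory this is the symplectic area of a torus that retracts to the loop $w$, so it is $0$. For any other trajectory it is at least $\hbar-o(1)$. Thus the adapted basis spans a complex over $\Lambda_0$, and the homology of its reduction is $\bigoplus_w\HFl(w;\F_p)$.

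Now suppose that $F^\circ$ and $F$ are one-periodic, and consider $p$-periodic orbits. Then $\kappa$ is invariant under time shifts. By (F3), the adapted basis and its $\theta$-multiples span a differential $\cR$-module $\tC$. Call a $\Z/p$-orbit of $p$-periodic orbits of $F^\circ$ in $\fc$ a \emph{block}. Modulo positive powers of $T$, the differential of $\tC$ and the equivariant continuation maps of (F3) are direct sums over the blocks.

\begin{lemma}\label{count}
The number of positive bars of $\tC^0$ is at most $\sum m_p(w)$, where the sum has one orbit $w$ from each block.
\end{lemma}

\begin{proof}
By Lemma~\ref{bars}(a), it suffices to show that the block $O$ of $w$ contributes at most $2m_p(w)$ to the dimension of the homology of $\tC^0$ modulo $\fm$. By the long exact sequence of $C'\subset\bC^0$, taken in adapted bases, this contribution is $2\dim\ker\xi$. Here
\[
\xi:\bigoplus_{w'\in O}\HFl(w')\longrightarrow\bigoplus_{w'\in O}\HFl(w')
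\]
is induced by $\xi_0-R\xi_1$. The bound is immediate if $|O|=1$.

Suppose that $|O|=p$. The determinant of $\xi_0$ is a unit in the standard basis, hence also in the adapted basis. So $\xi_0$ induces an isomorphism on each summand. The map $R\xi_1$ sends each summand to the next one in cyclic order. Each component of an element of $\ker\xi$ therefore determines the next component. Hence $\dim\ker\xi\le m_p(w)$.
\end{proof}

\section{Isospectral loops}

Let $F_s$, $s\in[0,1]$, be a smooth path of non-degenerate $p$-periodic Hamiltonians. Its orbits in $\fc$ move in smooth families $w_s$. Call the path \emph{isospectral} if every cylinder $\{w_s\}_{s_0\le s\le s_1}$ has $\cE=0$. \emph{Transport} is the map $w_0\mapsto w_1$, with orientation lines carried along continuously.

The point of the next lemma is that the cost of the homotopy is the diameter of the loop and not its length.

\begin{lemma}\label{loop}
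For an isospectral path there is a chain isomorphism $\Theta:CF(F_0,\fc)\to CF(F_1,\fc)$ over $\Lambda_0$ such that $\overline\Theta$ is transport. Suppose in addition that $F_1=F_0$, with the same auxiliary data, and that $\max_s\|F_s-F_0\|<D$. Then $\Theta$ can be chosen so that $T^D(\Theta-1)$ is null-homotopic over $\Lambda_0$.
\end{lemma}

\begin{proof}
Consider continuation solutions from $F_s$ to $F_{s'}$ with $\cE\le0$. By \eqref{energy} they satisfy $\iint|\partial_s\sigma|^2\le\|F_s-F_{s'}\|$. As $|s-s'|\to0$ they can neither break nor bubble, and they converge to stationary cylinders. Stationary cylinders are regular of index zero.

By the implicit function theorem, for small $|s-s'|$ there is exactly one solution near each stationary cylinder. It runs from $w_s$ to $w_{s'}$, and it has $\cE=0$ by isospectrality. It is joined to the stationary cylinder through regular solutions, so it induces the continuous transport of orientation lines. All other solutions have $\cE>0$. Thus the continuation map is defined over $\Lambda_0$ and reduces to transport. In particular it is invertible over $\Lambda_0$. By compactness of $[0,1]$, the required smallness of $|s-s'|$ is uniform.

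Choose a fine partition $0=s_0<\dots<s_n=1$. Let $t_i$ be the continuation map from $F_{s_i}$ to $F_{s_{i+1}}$, and put $\Theta=t_{n-1}\cdots t_0$. This proves the first assertion.

For a loop, let $f_i$ be a continuation map from $F_{s_i}$ to $F_0$, with $f_n=f_0$. By (F2),
\[
f_{i+1}t_i-f_i=\partial h_i+h_i\partial ,
\]
and $T^Dh_i$ is defined over $\Lambda_0$ if the partition is fine enough. Multiply on the right by $t_{i-1}\cdots t_0$ and sum over $i$. This gives
\[
f_0(\Theta-1)=\partial h+h\partial,\qquad h=\sum_i h_i\,t_{i-1}\cdots t_0 .
\]
Every $t_j$ is defined over $\Lambda_0$, so $T^Dh$ is too. Finally, $f_0$ is a comparison map and so is invertible over $\Lambda_0$.
\end{proof}

\section{A uniform bound on a cyclic cover}\label{setup}

\subsection{Setting}
In this section and the next we assume the following.
\begin{itemize}
\item $x$ is a one-periodic orbit of $H$ with $\gamma=[x]\neq1$ and $\HFl(x;\Q)\ne0$.
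\item The set $\cY$ of non-contractible one-periodic orbits rationally homologous to $x$ is finite.
\item $d\ge1$ is an integer, and $a\in H^1(M;\Z/d)$ satisfies $a(x)=1$. This is vacuous if $d=1$.
\end{itemize}
Fix a compatible almost complex structure $J_M$. Let $\delta$ be an energy gap for $H$ in the non-trivial classes rationally homologous to $x$. Put
\[
D=6\max|H|+1,\qquad N_0=\sum_{y\in\cY}\dim\HFl(y;\Q).
\]
These three constants do not depend on any prime.

Let $\TT^2=(\R/\Z)^2$ have coordinates $(r,\varphi)$. Let $X\to M\times\TT^2$ be the $d$-fold cyclic cover defined by the class $a-[d\varphi]$ modulo $d$. Let $g$ be the deck transformation corresponding to $1\in\Z/d$. Lifting the rotation in $\varphi$ shows that $g$ is isotopic to the identity. The torus factor is there so that $x$, paired with a loop winding once in $\varphi$, has closed lifts.

Fix a prime $p>\max(d,2)$ so large that $\gamma^p\ne1$, that $H_1(X;\Z)$ has no $p$-torsion, and that \eqref{persist} holds for all $y\in\cY$ with $q=p$. Note that every one-periodic orbit $y$ with $[y]^p=\gamma^p$ belongs to $\cY$.

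Give $\TT^2$ the form $A\,dr\wedge d\varphi$, the standard complex structure, and the Hamiltonian
\[
B_t(r,\varphi)=\frac A{2\pi}\big(2\sin2\pi r+\epsilon\cos2\pi(\varphi-t)\big),\qquad\epsilon=\frac1{4p^2}.
\]

\begin{lemma}\label{torus}
The $p$-periodic orbits of $B$ in the class $(0,p)$ are non-degenerate. They are the $p$-th iterates of the four one-periodic orbits $b(t)=(\pm\frac16,\,t+\psi_0)$, $\psi_0\in\{0,\frac12\}$. For $A$ large, every non-stationary one-periodic trajectory of $B$ in the class $(0,1)$ has energy at least $\delta$.
\end{lemma}

\begin{proof}
With $\psi=\varphi-t$, Hamilton's equations are
\[
\dot\psi=2\cos2\pi r-1,\qquad \dot r=\epsilon\sin2\pi\psi .
\]
For an orbit in the class $(0,p)$, both $\dot\psi$ and $\dot r$ have mean zero. Also $|\ddot\psi|\le4\pi|\dot r|$ and $|\ddot r|\le2\pi\epsilon|\dot\psi|$. Wirtinger's inequality on $\R/p\Z$ gives
\[
\|\dot\psi\|_{L^2}\le2p\|\dot r\|_{L^2}\le2p^2\epsilon\|\dot\psi\|_{L^2}=\tfrac12\|\dot\psi\|_{L^2}.
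\]
So $(r,\psi)$ is one of the four equilibria. There the linearized system has eigenvalues $\pm\mu$ with $|p\mu|^2=\sqrt3\,\pi^2$. Since $0<|p\mu|<2\pi$, we have $e^{\pm p\mu}\ne1$.

By non-degeneracy and compactness, the energies of non-stationary trajectories have a positive lower bound. Floer's equation does not depend on $A$, while the energy is proportional to $A$.
\end{proof}

Fix such an $A$. Pull back to $X$ the product symplectic form and the product almost complex structure. Functions on $M\times\TT^2$ are regarded as $g$-invariant functions on $X$.

The loops $(x,b)$ have closed lifts. Let $\fc$ be the free homotopy class of the $p$-th iterate of such a lift. Since $g$ is isotopic to the identity, $\fc$ consists of all lifts of loops in the class $(\gamma^p,(0,p))$. It is non-zero in $H_1(X;\Q)$.

Let $G$ be a one-periodic Hamiltonian on $M$, $C^\infty$-close to $H$, all of whose periodic orbits are non-degenerate. Such $G$ are $C^\infty$-generic \cite{Ro}. We may assume that $6\max|G|<D$. Put
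\[
F^\circ=H+B,\qquad F=G+B .
\]
By Lemma~\ref{torus}, $F^{(p)}$ is non-degenerate.

\subsection{Moving an idle time slot}\label{slot}
Let $\tau:\R\to\R$ be smooth, not necessarily monotone, with $\tau(t+p)=\tau(t)+k$ for an integer $k\ge1$. Define $p$-periodic Hamiltonians
\[
G_\tau(t,\cdot)=\tau'(t)\,G(\tau(t),\cdot),\qquad F_\tau=G_\tau+B .
\]
The $p$-periodic orbits of $G_\tau$ are the loops $z\circ\tau$, where $z$ is a $k$-periodic orbit of $G$. They are non-degenerate, and $[z\circ\tau]=[z]$.

For fixed $k$, \emph{every path $\tau_s$ gives an isospectral path $F_{\tau_s}$}. Indeed, both components of the cylinder $(z(\tau_s(t)),b(t))$ have rank at most one, so its symplectic area vanishes. Moreover $\int_0^pG_{\tau_s}(t,z(\tau_s(t)))\,dt=\int_0^kG(v,z(v))\,dv$ does not depend on $s$.

For an integer $n\ge2$, let $\chi_n:\R\to\R$ be smooth and non-decreasing, with
\[
\chi_n(0)=0,\qquad \chi_n=1\text{ on }[1,n],\qquad \chi_n(v+n)=\chi_n(v)+1 .
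\]

Let $C=CF(F^{(p)},\fc)$, with any auxiliary data and the standard basis. The deck transformation acts on orbits and their orientation lines. This gives an operator $\bar g$ on $\overline C$ with $\bar g^d=1$.

\begin{prop}\label{depth}
There is a chain map $\Theta:C\to C$ over $\Lambda_0$ such that $\overline\Theta=\bar g^{\,p}$ and $T^D(\Theta-1)$ is null-homotopic over $\Lambda_0$. Consequently, if $\pi$ is an idempotent chain endomorphism of $C$ with
\[
\overline\pi=1-\frac1d\sum_{j=0}^{d-1}\bar g^{\,j},
\]
then $T^DH(\pi C)=0$.
\end{prop}

\begin{proof}
\emph{The loop.} Put
\[
\ell(t)=\frac{p+1}p\,t,\qquad\tau_s(t)=\ell(t)-\chi_{p+1}\big(\ell(t)-s\big).
\]
Then $\tau_s(t+p)=\tau_s(t)+p$ and $\tau_{s+p+1}=\tau_s+1$. Since $G$ is one-periodic, $F_{\tau_s}$ for $0\le s\le p(p+1)$ is an isospectral loop.

\emph{Its diameter.} Suppose that $\ell(t)-s\notin[0,1]+(p+1)\Z$. Then $\tau_s(t)-\ell(t)\in\Z$ and $\tau_s'(t)=\ell'(t)$, so $G_{\tau_s}$ and $G_\ell$ agree at time $t$. Substituting $v=\ell(t)-s$ on the remaining interval gives
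\[
\|G_{\tau_s}-G_\ell\|\le\max|G|\int_0^1\big(|1-\chi_{p+1}'(v)|+1\big)\,dv\le3\max|G| .
\]
Hence $\|F_{\tau_s}-F_{\tau_0}\|\le6\max|G|<D$ for all $s$.

\emph{Its monodromy.} We have $\tau_{p(p+1)}=\tau_0+p$, so each orbit $(z\circ\tau_s,b^p)$ in $M\times\TT^2$ returns to itself. Its point at $t=0$ traces a loop homotopic to $(z,\mathrm{const})$. The class defining the cover takes the value $a(z)=p$ on this loop. Thus transport sends each orbit $w$ in $X$ to $\pm g^pw$.

The sign is the monodromy of the orientation line of the orbit in $M\times\TT^2$. We claim that it is $+1$. The functions $\tau$ with $k=p$ form an affine space. So we may replace $\tau_s$ by the path $\tau_0(\cdot+s)$, $0\le s\le p$, which has the same endpoints. Along this path the $\TT^2$-component is constant. The $M$-component of the orbit and its Hamiltonian undergo one full rigid time rotation.

The orientation line of the $M$-component is that of the determinant of a Cauchy--Riemann operator on the plane, whose asymptotic operator is that of the orbit in a unitary trivialization. Rotate the trivialization together with the orbit, and conjugate the operator by the rotation of the plane through $2\pi s/p$. These rotations identify the determinant lines continuously, and at $s=p$ the rotation is the identity. The orientation line of the product orbit is the tensor product of this line with a constant one. This proves the claim.

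Lemma~\ref{loop} now gives the required map on $CF(F_{\tau_0},\fc)$. Conjugate it by the isomorphism $C\to CF(F_{\tau_0},\fc)$ that Lemma~\ref{loop} assigns to the linear path from the identity to $\tau_0$. Transport commutes with $\bar g$, so we obtain $\Theta$.

\emph{The consequence.} The chain endomorphism $S=\pi(\Theta-1)$ of $\pi C$ reduces to $\bar g^{\,p}-1=(\bar g-1)^p$ on $\overline\pi\,\overline C$. There $\bar g$ has no non-zero fixed vector. So $S$ is invertible over $\Lambda_0$. Since $T^DS$ is null-homotopic, so is $T^D$.
\end{proof}

\section{Counting orbits}

We keep the setting of Section~\ref{setup}. Assume also that $H$ has finitely many $p$-periodic orbits in the class $\gamma^p$. Let $N_p$ be the sum of $m_p(z)$ over the geometrically distinct ones, simple or not. By \eqref{persist}, the non-simple ones contribute at most $N_0$. Below, $o(1)$ refers to the limit $G\to H$ with $p$ and $A$ fixed.

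\begin{prop}\label{main}
\begin{enumerate}
\item[(a)] If $d\ge2$, then $N_p\ge p\delta/(8dD)$.
\item[(b)] If $d=1$, then $CF(F^{(p)},\fc)$ has a bar of length at least $p\delta/(8N_p)-o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bC=CF_{\Z/p}(F^{(p)},\fc)$, and let $\tC$ be its version adapted to $F^\circ$.

\emph{Step 1: $\tC^0$ has at most $4dN_p$ positive bars.}
The $p$-periodic orbits of $F^\circ$ in $\fc$ are the lifts of the loops $(z,b^p)$ with $[z]=\gamma^p$. At most $4d$ blocks lie over each geometric orbit $z$. By the K\"unneth formula each of their orbits $w$ has $m_p(w)=m_p(z)$. Apply Lemma~\ref{count}.

\emph{Step 2: $\tC^K$ has a positive bar, and all its positive bars are at least $p\delta-o(1)$.}
Let $\fc_1$ be as in Lemma~\ref{smith}. The one-periodic orbits of $F^\circ$ in $\fc_1$ are lifts of loops $(y,b)$ with $y\in\cY$. They include the lifts of $(x,b)$.

A trajectory of $F$ projects to trajectories of $G$ and $B$, and its energy is the sum of their energies. If a one-periodic trajectory in $\fc_1$ has energy less than $\delta$, then its first projection is local and its second is stationary. So it is local. By \S\ref{adapted} and Lemma~\ref{bars}(c), every bar of the adapted version of $CF(F,\fc_1)$ is $0$ or at least $\delta-o(1)$. Since $m_p(x)\ne0$, Lemma~\ref{bars}(a) shows that a positive bar exists.

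Apply Lemma~\ref{bars}(b), then Lemma~\ref{smith}, then Lemma~\ref{bars}(b) again. Every bar of $\tC^K$ is either $o(1)$ or at least $p\delta-o(1)$, and the second kind occurs. Finally apply Lemma~\ref{bars}(c), with an energy gap for the $p$-periodic orbits of $F^\circ$. It shows that bars of the first kind are zero once $G$ is close to $H$.

\emph{Step 3: proof of \textup{(b)}.}
Let $\beta$ be the longest bar of $CF(F^{(p)},\fc)$. The exact sequence $0\to C'\to\bC^0\to C''\to0$ shows that $T^{2\beta}$ annihilates $H(\bC^0)$. So the bars of $\tC^0$ are at most $2\beta+o(1)$. Steps 1 and 2 and Lemma~\ref{semi} give
\[
p\delta-o(1)\le\btot(\tC^K)\le\btot(\tC^0)\le4N_p\big(2\beta+o(1)\big).
\]
This proves (b). From now on $d\ge2$.

\emph{Step 4: a direct summand with bounded bars.}
The map $g$ preserves $\Omega$, $J$, $F$ and $\fc$. So it identifies $\bC$ with the complex defined by the pushed-forward auxiliary data. Composing with the equivariant continuation map of (F3) gives a chain endomorphism $g_*$ of $\bC$. Since $\kappa$ is $g$-invariant, $g_*$ also acts on $\tC$. Put
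\[
\Pi=\lim_{n\to\infty}(1-g_*)^{n!}.
\]
The limit exists coefficientwise in both bases. It is an idempotent chain endomorphism of both $\bC$ and $\tC$.

At $u=0$, the map $\Pi$ preserves $C'$ and induces idempotents $\pi'$ on $C'$ and $\pi''$ on $C''$. Since $p\nmid d$, their reductions in the standard basis are
\[
\lim_{n\to\infty}(1-\bar g)^{n!}=1-\frac1d\sum_{j=0}^{d-1}\bar g^{\,j}.
\]
Apply Proposition~\ref{depth} to the two ends of the exact sequence
\[
0\to\pi'C'\to(\Pi\bC)^0\to\pi''C''\to0 .
\]
It follows that $T^{2D}$ annihilates the homology of $(\Pi\bC)^0$. By Lemma~\ref{bars}(b), the bars of $(\Pi\tC)^0$ are at most $2D+o(1)$. This complex is a direct summand of $\tC^0$, so Step 1 gives
\begin{equation}\label{upper}
\btot\big((\Pi\tC)^0\big)\le4dN_p\big(2D+o(1)\big).
\end{equation}

\emph{Step 5: $(\Pi\tC)^K$ has a positive bar.}
Let $W$ be the homology of $\tC^K$ modulo $\fm$. It is a finite-dimensional $K$-vector space, and it is non-zero by Step 2. By Lemma~\ref{bars}(a) we must show that $\Pi W\neq0$.

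By \S\ref{adapted}, $W=\bigoplus_OW_O$ is a direct sum over blocks, and $g_*W_O\subset W_{gO}$. The deck group acts freely on the set of blocks. Indeed, if $g^jw=w(\cdot+i)$, then $g^{jp}w=w$, so $d\mid jp$ and hence $d\mid j$. We can therefore label the blocks by elements $j(O)\in\Z/d$ with $j(gO)=j(O)+1$.

Let $\zeta\ne1$ be a $d$-th root of unity in an algebraic closure of $\F_p$. After extending scalars, conjugation by $\bigoplus_O\zeta^{j(O)}$ takes the operator $g_*$ on $W$ to $\zeta g_*$. So its set of eigenvalues is invariant under multiplication by $\zeta$.

Suppose that $\Pi W=0$. Then $(1-g_*)^{n!}\to0$ on $W$ in the $u$-adic topology. Hence every eigenvalue $\mu$ of $g_*$ satisfies $|1-\mu|<1$, for the $u$-adic absolute value on a finite extension of $K$. But then the eigenvalue $\zeta\mu$ satisfies $|1-\zeta\mu|=|1-\zeta|=1$. This is a contradiction.

\emph{Step 6: proof of \textup{(a)}.}
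The complex $(\Pi\tC)^K$ is a direct summand of $\tC^K$. By Steps 2 and 5 it has a bar of length at least $p\delta-o(1)$. Lemma~\ref{semi} and \eqref{upper} give
\[
p\delta-o(1)\le\btot\big((\Pi\tC)^K\big)\le\btot\big((\Pi\tC)^0\big)\le4dN_p\big(2D+o(1)\big).
\]
Let $G\to H$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
First suppose that there are $d\ge2$ and $a\in H^1(M;\Z/d)$ with $a(x)=1$. Let $p$ be a large prime for which there are only finitely many simple $p$-periodic orbits in the class $\gamma^p$. The non-simple ones are iterates of elements of $\cY$, so Proposition~\ref{main}(a) applies. The geometrically distinct simple orbits therefore satisfy
\[
\sum_zm_p(z)\ \ge\ \frac{p\,\delta}{8d\,(6\max|H|+1)}-N_0 .
\]
Since $\delta$, $d$ and $N_0$ do not depend on $p$, this proves the theorem in this case.

In general, let $\rho$ be a homomorphism from $\pi_1(M,x(0))$ to a finite group such that $\rho(x)$ has order $d\ge2$. Let $M_1\to M$ be the cover corresponding to the subgroup $\rho^{-1}\langle\rho(x)\rangle$. It has finite degree, say $e$. The orbit $x$ lifts to a closed orbit $x_1$ of the pulled-back Hamiltonian. The restriction of $\rho$ defines $a\in H^1(M_1;\Z/d)$ with $a(x_1)=1$. Condition (iii) holds for $x_1$. So does (ii), because the cover is finite and injective on $\pi_1$. Hence the theorem holds for $x_1$.

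Let $z$ be a simple $p$-periodic orbit in $M_1$ in the class $[x_1]^p$. Its projection has class $\gamma^p$ and the same local Floer homology. If $p>e$, the projection is simple. Otherwise it would be one-periodic, and the $p$ distinct points $z(0),\dots,z(p-1)$ would lie in one fibre. At most $e$ geometrically distinct orbits have the same projection. So the theorem holds for $x$, with $c$ divided by $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Assume that $H$ has only finitely many simple non-contractible periodic orbits. We show that $\gamma=[x]$ is exotic. Property (b) follows from Theorem~\ref{A}.

For each $k$ there are finitely many non-contractible $k$-periodic orbits, so they are isolated. Let $y_1,\dots,y_n$ be the one-periodic ones. For a large prime $p$, the non-contractible $p$-periodic orbits are exactly the $y_i^p$. Put
\[
S_p=\{[y_i]^p:\ \HFl(y_i;\Q)\ne0\}.
\]
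This set contains $\gamma^p$.

\emph{Claim. There is $c_1\in(0,1)$ such that for every large prime $p$, every $\alpha\in S_p$ and every integer $k$ with $|k-p|\le c_1p$, some $k$-periodic orbit $z$ has $[z]=\alpha$ and $m_p(z)\ne0$.}

It suffices to treat $\alpha=[y_i]^p$ for one $i$ at a time. Use the setting of Section~\ref{setup} with $y_i$ in place of $x$ and with $d=1$. There are no simple $p$-periodic orbits in $\alpha$, so $N_p\le N_0$. By Proposition~\ref{main}(b), $CF(F^{(p)},\fc)$ has a bar of length at least $p\delta/(8N_0)-o(1)$.

Take $\tau(t)=t+(k-p)\chi_p(t)$ in \S\ref{slot}. The Hamiltonians $G_\tau$ and $G$ agree for $t\in[1,p]$, so
\[
\Delta:=\|F_\tau-F^{(p)}\|\le(|k-p|+2)\max|G| .
\]
Suppose that every $k$-periodic orbit of $H$ in $\alpha$ has $m_p=0$. Then the version of $CF(F_\tau,\fc)$ adapted to $H_\tau+B$ is acyclic modulo $\fm$. By Lemma~\ref{bars}(a) and (b), all bars of $CF(F_\tau,\fc)$ are $o(1)$.

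By (F2), $T^{2\Delta}$ times an automorphism of $H(CF(F^{(p)},\fc))$ factors through $H(CF(F_\tau,\fc))$. Hence all bars of $CF(F^{(p)},\fc)$ are at most $2\Delta+o(1)$. Letting $G\to H$ gives
\[
\frac{p\delta}{8N_0}\le2(|k-p|+2)\max|H| .
\]
This fails when $|k-p|\le c_1p$, provided $c_1$ is small and $p$ is large. The claim follows.

\emph{Property \textup{(c)}.} Let $p'$ be the prime after $p$. By the prime number theorem $p'/p\to1$, so the claim applies with $k=p'$ when $p$ is large. The orbit it provides is some $y_j^{p'}$, and $\HFl(y_j;\Q)\ne0$ by \eqref{persist}. Thus $S_p\subset S_{p'}$ for all large $p$. Each $S_p$ has at most $n$ elements, so these sets stabilize. Hence the classes $\gamma^p$ form a finite set.

\emph{Property \textup{(a)}.} Suppose that $\gamma$ has finite order. Consider the simple non-contractible orbits $z$ whose class has finite order, and let $k_z$ be the period of $z$. Let $L$ be a common multiple of the finitely many numbers $k_z\cdot\operatorname{ord}[z]$.

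A $k$-periodic orbit in a non-trivial class of finite order has the form $z^{k/k_z}$ for one of these $z$. If $L\mid k$, all such iterates are contractible, so no such orbit exists. For large $p$, choose a multiple $k$ of $L$ with $|k-p|\le L$. The class $\gamma^p$ is non-trivial and has finite order, so this contradicts the claim.
\end{proof}

\end{document}
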